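# The Eigenvectors of Arbitrarily Correlated Wishart Matrices: Exact Densities and Sharp Gaussian Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $W$ be an $n\times n$ real or complex Wishart matrix with $m$ degrees of freedom and an arbitrary covariance matrix $\Sigma>0$, and let $u_1$ be the eigenvector of its smallest nonzero eigenvalue. For complex $W$ with one spike, Dharmawansa, Dissanayake and Chen found the probability density function (p.d.f.) of one projection of $u_1$, and its chi-squared limit for fixed $m-n$. We obtain the p.d.f. of the entire vector $u_1$ in closed form for every $\Sigma$, for all $m,n$ in the complex case and for odd $m-n>0$ in the real case. For all $m\ge n$, we then show that the total variation distance between $u_1$ and the direction of a Gaussian vector with covariance $\Sigma^{-1}$ is, up to absolute constant factors,
$$\min\Big\{1,\ \frac{m-n+1}{\sqrt{mn}}\Big\|\frac{n\Sigma^{-1}}{\operatorname{tr}\Sigma^{-1}}-I\Big\|_F\Big\}.$$
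This gives the exact range in which the single-spike limit holds in total variation. We also prove a chi-squared limit in every direction whenever $(m-n+1)\|\Sigma^{-1}\|/\operatorname{tr}\Sigma^{-1}\to0$, and give upper bounds for the other eigenvectors and for singular $W$.

## I. Introduction

Suppose that $m$ independent observations of dimension $n$ are generated as
$$x_j=\sum_{k=1}^r\sqrt{\theta_k}\,g_{kj}v_k+n_j,\qquad j=1,\dots,m,\tag{1}$$
where the $v_k$ are orthonormal, $\theta_k\ge0$, and the signals $g_{kj}$ and noise vectors $n_j$ are independent standard Gaussians. The population covariance is $\Sigma=I+\sum_k\theta_kv_kv_k^\dagger$. With $r=n-1$ this covers every covariance matrix up to scale. The eigenvectors $u_1,u_2,\dots$ of $W=\sum_jx_jx_j^\dagger$, ordered by increasing nonzero eigenvalue, are the sample principal components. The overlaps $|v_k^\dagger u_1|^2$ measure how much of each signal leaks into the weakest one.

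Dharmawansa, Dissanayake and Chen [1] derived the exact p.d.f. of $|v^\dagger u_1|^2$ for complex data with $r=1$ and $m\ge n$. They deduced that $n(1+\theta)|v^\dagger u_1|^2$ converges to $\chi_2^2/2$ when $\theta$ and $m-n$ are fixed (see also the review [2]). Their closed forms for real data require $n=2$, and those for singular $W$ require $m=1$ or $m=n-1$. They posed the rank-$r$ case as an open problem and left the limit of $u_2$ undetermined. For general $\Sigma$, earlier exact results concern the leading eigenvector in the real case [3] and the smallest eigenvalue [4].

In high dimensions, Gaussian limits for projections of non-outlier eigenvectors were proved by Bloemendal, Knowles, Yau and Yin [5] for spiked models, and by Ding, Li and Yang [6] for general $\Sigma$. These works allow non-Gaussian data. They treat a fixed number of projections under regularity assumptions on the spectrum and, to our knowledge, do not reach the least eigenvector when $m/n\to1$. Supercritical spikes are treated in [7], critical deformations of the Gaussian ensembles in [8], and quantitative Gaussian approximation for generalized Wigner matrices in [9].

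This paper studies the whole eigenvector, with no assumption on $\Sigma$.

- Theorems 1, 5 and 6 give its exact p.d.f. This solves the rank-$r$ problem of [1] and covers all singular complex cases.
- Theorem 2, the main result, determines the distance of $u_1$ from a Gaussian direction for every $m\ge n$ and every $\Sigma$. Its constants do not depend on the rank, the condition number or the aspect ratio.
- Theorem 3 shows that projections remain Gaussian in a much wider range. For well-conditioned $\Sigma$ this range is all of $m-n=o(n)$.
- Theorem 4 treats the other eigenvectors and gives the limit of $u_2$.

We integrate out all but one eigenpair, which leaves a smaller Wishart matrix. Eigenpair densities of this kind were obtained for other ensembles by the Kac–Rice method in [10], [11]. Shifting by the smallest eigenvalue is a classical device [12], and our determinants are eigenvector counterparts of those of Wirtz and Guhr [4]. For the approximation results we compute the logarithmic gradient of the eigenvector density, bound it using integration-by-parts identities of the usual loop-equation type, and apply logarithmic Sobolev inequalities.

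Section II collects notation and known facts. Section III contains the complex densities and the approximation theorems. Section IV gives the real and singular densities, and Section V concludes. The approximation theorems are proved in the appendices.

## II. Preliminaries

Let $\mathbb F=\mathbb R$ with $\beta=1$, or $\mathbb F=\mathbb C$ with $\beta=2$. Throughout, $n\ge2$, $m\ge1$, and
$$q=\min(m,n),\quad \alpha=|m-n|,\quad \nu=\tfrac\beta2(\alpha+1)-1,\quad N=\beta n,\quad A=\Sigma^{-1}.$$
The letters $c,C$ denote positive absolute constants that may change from line to line. We write $\|\cdot\|$ for the Euclidean or operator norm and $\|\cdot\|_F$ for the Frobenius norm. Densities on the unit sphere of $\mathbb F^n$ are relative to the uniform probability measure $\mu$.

**Definition 1.** Let $G\in\mathbb F^{n\times m}$ have density proportional to $e^{-\operatorname{tr}GG^\dagger}$. We write $W=\Sigma^{1/2}GG^\dagger\Sigma^{1/2}\sim\mathcal W_n(m,\Sigma)$. Its nonzero eigenvalues are $\lambda_1<\dots<\lambda_q$, and its unit eigenvectors $u_1,\dots,u_q$ are given independent uniform signs or phases.

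In the real case this is half the usual Wishart matrix, which does not affect the eigenvectors. Put $r_j=u_j^\dagger Au_j$. Relative to Lebesgue measure and the uniform law on orthonormal frames, the eigenpairs have density
$$\frac{(\det A)^{\beta m/2}}{\mathcal N_q}\prod_{j=1}^q\lambda_j^\nu e^{-r_j\lambda_j}\prod_{i<j}(\lambda_j-\lambda_i)^\beta,\qquad \mathcal N_q=\prod_{j=1}^q\frac{\Gamma(\frac{\beta j}2)\Gamma(\frac{\beta(j+\alpha)}2)}{\Gamma(\frac\beta2)}.\tag{2}$$
For $\Sigma=I$ this is the Laguerre ensemble [13, Ch. 3]. The general case follows on multiplying by the Gaussian likelihood ratio $(\det A)^{\beta m/2}e^{-\operatorname{tr}(A-I)W}$.

**Definition 2.** For a unit vector $u$, let $B=B(u)$ be the compression of $A$ to $u^\perp$. Let $e_k(B)$ and $h_k(B)$ be the elementary and complete symmetric functions of its eigenvalues, taken to be zero for $k<0$.

The eigenvalues of $A$ and $B$ interlace as $a_1\ge b_1\ge a_2\ge\dots\ge b_{n-1}\ge a_n$. By Cramer's rule,
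$$\det B=(\det A)\,u^\dagger\Sigma u,\qquad \sum_ke_k(B)t^k=\det(I+tA)\,u^\dagger(I+tA)^{-1}u.\tag{3}$$

**Definition 3.** Let $g_0\in\mathbb F^n$ have $N$ independent standard normal real coordinates. The law of $A^{1/2}g_0/\|A^{1/2}g_0\|$ is the angular central Gaussian law $\mathrm{ACG}(A)$ [14]. Its density is $(\det\Sigma)^{\beta/2}(u^\dagger\Sigma u)^{-\beta n/2}$.

Set $w_\ell=\Sigma^{1/2}u_\ell/\|\Sigma^{1/2}u_\ell\|$. The total variation distance then satisfies $d_{TV}(u_\ell,\mathrm{ACG}(A))=d_{TV}(w_\ell,\mu)$.

We use the following known facts. For a density $p$ relative to a probability measure $\mu_0$, let $\mathcal H(p)=\int p\log p\,d\mu_0$ and $\mathcal I(p)=\int\|\nabla\log p\|^2p\,d\mu_0$.

- **(F1)** Logarithmic Sobolev inequalities [15, Ch. 5]: $\mathcal H\le\mathcal I/(2(N-1))$ if $\mu_0=\mu$, and $\mathcal H\le\mathcal I/2$ if $\mu_0$ is standard Gaussian. Also $d_{TV}\le\sqrt{\mathcal H/2}$ (Pinsker), and $\int\varphi p\,d\mu_0\le\mathcal H+\log\int e^\varphi d\mu_0$ for bounded $\varphi$.
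- **(F2)** The FKG inequality [16]: if a density on $\mathbb R^n$ satisfies $\pi(x\vee y)\pi(x\wedge y)\ge\pi(x)\pi(y)$, then increasing functions are nonnegatively correlated under it.
- **(F3)** Prékopa's theorem [17]: marginals of log-concave functions are log-concave.
- **(F4)** For $m\ge n$, $\mathbb E\|GG^\dagger-\frac{\beta m}2I\|\le C\sqrt{mn}$ [18, Sec. 4.6]. The complex case follows from the real one by stacking real and imaginary parts.

## III. Finite Dimensional Distributions of the Eigenvectors

Fix $\lambda_\ell=x$ and $u_\ell=u$ in (2). Apart from the factors $|\lambda_j-x|^\beta$, the remaining variables appear exactly as in (2) for a matrix $Y\sim\mathcal W_{n-1}(m-1,B^{-1})$ on $u^\perp$, which has the same $\alpha$. Hence $(\lambda_\ell,u_\ell)$ has density
$$f_\ell(x,u)=\frac{\Gamma(\frac\beta2)(\det A)^{\beta m/2}\,x^\nu e^{-xu^\dagger Au}}{\Gamma(\frac{\beta m}2)\Gamma(\frac{\beta n}2)(\det B)^{\beta(m-1)/2}}\ \mathbb E\Big[\mathbf 1\{y_{\ell-1}<x<y_\ell\}\prod_{j=1}^{q-1}|y_j-x|^\beta\Big].\tag{4}$$
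Here $y_1<\dots<y_{q-1}$ are the nonzero eigenvalues of $Y$, $y_0=0$ and $y_q=\infty$. We write $f_\ell(u)=\int_0^\infty f_\ell(x,u)\,dx$.

### A. The P.D.F. of $u_1$

Let $m\ge n$. Up to a factor depending only on $n$ and $\beta$, the density of $Y$ is
$$(\det B)^{\beta(m-1)/2}(\det Y)^\nu e^{-\operatorname{tr}BY}\Big/\prod_{j=1}^{n-1}\Gamma\big(\tfrac\beta2(\alpha+j)\big).$$
For $\ell=1$ we substitute $Y=\tilde Y+xI$. The integrand becomes $e^{-x\operatorname{tr}B}(\det\tilde Y)^{\nu+\beta}e^{-\operatorname{tr}B\tilde Y}\det(I+x\tilde Y^{-1})^\nu$. Comparing normalizations and using (3) gives
$$f_1(x,u)=\frac{\Gamma(\frac\beta2)\Gamma(\frac{\beta(m+1)}2)}{\Gamma(\frac{\beta n}2)\Gamma(\nu+1)\Gamma(\nu+1+\frac\beta2)}\ \frac{(\det\Sigma)^{\beta/2}\,x^\nu e^{-x\operatorname{tr}A}}{(u^\dagger\Sigma u)^{\beta(m+1)/2}}\,F(x),\tag{5}$$
where $F(x)=\mathbb E\det(I+x\tilde Y^{-1})^\nu$ and $\tilde Y\sim\mathcal W_{n-1}(m+1,B^{-1})$.

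Now take $\beta=2$, so that $\nu=\alpha$. Let $\mathsf s_\kappa$ be the Schur polynomials [19] and $\kappa'$ the conjugate partition. The dual Cauchy identity gives
$$F(x)=\sum_{\kappa_1\le\alpha}\mathsf s_{\kappa'}(1^\alpha)\,\mathbb E\,\mathsf s_\kappa(x\tilde Y^{-1}).$$
By the Harish-Chandra–Itzykson–Zuber formula, the eigenvalues of $\tilde Y$ have density proportional to $\det[y_j^{\alpha+1+i}]\det[e^{-b_iy_j}]$ when the $b_i$ are distinct. Also $\mathsf s_\kappa(y^{-1})=\det[y_j^{i-1-\kappa_i}]/\det[y_j^{i-1}]$. Andréief's identity therefore yields, with $l_j=\kappa_j'+\alpha-j$,
$$\mathbb E\,\mathsf s_\kappa(\tilde Y^{-1})=\mathsf s_\kappa(B)\prod_{i=1}^{n-1}\frac{\Gamma(\alpha+2+i-\kappa_i)}{\Gamma(\alpha+2+i)}=\mathsf s_\kappa(B)\prod_{j=1}^\alpha\frac{(\alpha+2-j)!}{(l_j+2)!}.$$
This extends to all $B$ by continuity. With the convention $1/k!=0$ for $k<0$, the dimension formula and the dual Jacobi–Trudi identity read
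$$\mathsf s_{\kappa'}(1^\alpha)\prod_{j=1}^\alpha\frac{(\alpha-j)!}{(l_j+2)!}=\det\Big[\frac1{(l_i+2-\alpha+j)!}\Big],\qquad \mathsf s_\kappa(xB)=\det[e_{l_i-\alpha+j}(xB)].$$
Summing over $l_1>\dots>l_\alpha\ge0$ by the Cauchy–Binet formula, we get
$$F(x)=\alpha!\,(\alpha+1)!\,\det\Big[\sum_{k=0}^{n-1}\frac{e_k(B)x^k}{(k+2+j-i)!}\Big]_{i,j=1}^\alpha .$$
Inserting this in (5), expanding by rows and integrating over $x$ proves the following theorem.

**Theorem 1.** *Let $W$ be complex, $m\ge n$, and $\Sigma>0$ arbitrary. The p.d.f. of $u_1$ is*
$$f_1(u)=\frac{m!\,\det\Sigma}{(n-1)!\,(u^\dagger\Sigma u)^{m+1}}\sum_{k_1,\dots,k_\alpha=0}^{n-1}\frac{(\alpha+|k|)!}{(\operatorname{tr}A)^{\alpha+|k|+1}}\det\Big[\frac{e_{k_i}(B)}{(k_i+2+j-i)!}\Big]_{i,j=1}^\alpha,\tag{6}$$
*where $|k|=\sum_ik_i$ and $e_k(B)$ is given by (3). For $\alpha=0$ the sum equals $1/\operatorname{tr}A$.*

In model (1), the density (6) depends on $u$ only through the overlaps with the spikes. These have a Dirichlet law under $\mu$, which gives the next result.

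**Corollary 1.** *In model (1) with complex data and $r<n\le m$, the overlaps $z_k=|v_k^\dagger u_1|^2$ have joint Lebesgue density $\frac{(n-1)!}{(n-r-1)!}z_0^{\,n-r-1}f_1$ on the simplex, where $z_0=1-\sum_{k=1}^rz_k$. Here $f_1$ is (6) with $u^\dagger\Sigma u=1+\sum_k\theta_kz_k$ and, setting $\theta_0=0$,*
$$\sum_je_j(B)t^j=(1+t)^{n-r}\prod_{k=1}^r\Big(1+\frac t{1+\theta_k}\Big)\sum_{k=0}^r\frac{(1+\theta_k)z_k}{1+\theta_k+t}.$$

**Remark 1.** For $m=n$ the joint density is
$$\frac{n!}{(n-r-1)!}\ \frac{z_0^{\,n-r-1}\prod_k(1+\theta_k)}{\big(n-\sum_k\frac{\theta_k}{1+\theta_k}\big)\big(1+\sum_k\theta_kz_k\big)^{n+1}}.$$
At $r=1$ this agrees with [1, Corollary 1].

### B. Gaussian Approximation of $u_1$

The results of this subsection hold over both fields. Define
$$D=\frac{nA}{\operatorname{tr}A}-I,\qquad \delta=\frac{m-n+1}{\sqrt{mn}}\|D\|_F,\qquad \rho=\frac{(m-n+1)\|A\|}{\operatorname{tr}A}.$$

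**Theorem 2.** *There are absolute constants $c,C>0$ such that, for all $m\ge n\ge2$ and all $\Sigma>0$,*
$$c\min(1,\delta)\ \le\ d_{TV}\big(u_1,\mathrm{ACG}(\Sigma^{-1})\big)\ \le\ C\min(1,\delta).$$

The proof is in Appendix C.

**Corollary 2.** *Let $\Sigma=I+\theta vv^\dagger$ with $\|v\|=1$. Let $n\to\infty$, with $m\ge n$ and $\theta\ge0$ depending on $n$ in any way. Then $n(1+\theta)|v^\dagger u_1|^2\to\chi_\beta^2/\beta$ in total variation if and only if*
$$\frac{m-n+1}{\sqrt{mn}}\cdot\frac\theta{1+\theta}\to0.$$

*Proof.* Put $\vartheta=\theta/(1+\theta)$. Then $\|D\|_F=\vartheta\sqrt{n(n-1)}/(n-\vartheta)$ lies between $\vartheta/\sqrt2$ and $\sqrt2\vartheta$. By symmetry, the density of $w_1$ depends only on $y=|v^\dagger w_1|^2$. So $d_{TV}(w_1,\mu)$ equals the distance between $y$ and a $\mathrm{Beta}(\frac\beta2,\frac{\beta(n-1)}2)$ variable. Moreover, $n(1+\theta)|v^\dagger u_1|^2=ny/(1-\vartheta y)$ is an injective function of $y$. Under the beta law its density converges pointwise to that of $\chi^2_\beta/\beta$, for any sequence $\vartheta\in[0,1)$. Scheffé's lemma and Theorem 2 finish the proof. ∎

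The limit in [1, Corollary 2] is the case $\beta=2$ with $m-n$ and $\theta$ fixed.

Suppose next that $\|D\|_F^2$ is of order $n$, as when half the eigenvalues of $\Sigma$ equal $1$ and half equal $2$. Theorem 2 then says that $u_1$ approaches $\mathrm{ACG}(\Sigma^{-1})$ exactly when $m-n=o(\sqrt n)$. Its projections stay Gaussian well beyond this threshold.

**Theorem 3.** *Let $m>n$ and $\Sigma>0$, and let $R\ge0$ be independent of $W$ with $R^2\sim\chi_N^2$. For every orthogonal projector $\Pi$ of rank $k$,*
$$d_{TV}(R\,\Pi w_1,\ \Pi g_0)\le C\sqrt k\,\rho.$$

**Corollary 3.** *Along any sequence with $m\ge n$ and $\rho\to0$, and for any deterministic unit vectors $v$,*
$$\frac{\operatorname{tr}\Sigma^{-1}}{v^\dagger\Sigma^{-1}v}\,|v^\dagger u_1|^2\longrightarrow\chi_\beta^2/\beta\quad\text{in distribution.}$$

Both are proved in Appendix D. If $\Sigma$ has bounded condition number, the hypothesis $\rho\to0$ means just that $n\to\infty$ and $m/n\to1$.

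### C. The Distribution of $u_\ell$

For complex $W$ and $m\ge n$, Andréief's identity applies directly to (4). It shows that $f_\ell(u)$ is the coefficient of $t^{\ell-1}$ in
$$\frac{(\det A)(u^\dagger\Sigma u)^{1-m}}{(m-1)!(n-1)!}\int_0^\infty x^\alpha e^{-xu^\dagger Au}\,\frac{\det\big[\big(t\int_0^x+\int_x^\infty\big)(y-x)^2y^{\alpha+j-1}e^{-b_iy}dy\big]_{i,j=1}^{n-1}}{\det\big[(\alpha+j-1)!\,b_i^{-\alpha-j}\big]_{i,j=1}^{n-1}}\,dx,$$
where the ratio is read as a limit if some $b_i$ coincide. The inner integrals are elementary. Thus every eigenvector, including the leading one, has a single-integral density for arbitrary $\Sigma$.

The Gaussian approximation extends as follows. The proof is in Appendix B.

**Theorem 4.** *Over either field, for all $m\ge1$, $n\ge2$, $1\le\ell\le\min(m,n)$ and $\Sigma>0$,*
$$d_{TV}\big(u_\ell,\mathrm{ACG}(\Sigma^{-1})\big)\le C\,\frac{\ell(|m-n|+\ell)}n\,\|D\|_F.$$

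**Remark 2.** For a single spike, the argument of Corollary 2 now gives $n(1+\theta)|v^\dagger u_\ell|^2\to\chi_\beta^2/\beta$, uniformly in $\theta\ge0$, whenever $\ell(|m-n|+\ell)=o(n)$. This includes $u_2$ and the singular case.

## IV. Real and Singular Wishart Densities

### A. Real Case

Let $\beta=1$ and let $m-n>0$ be odd, so that $\nu=(m-n-1)/2$ is an integer. Let $C_\kappa$ be the zonal polynomials and $[z]_\kappa=\prod_{(i,j)\in\kappa}(z+j-1-\frac{i-1}2)$. The binomial expansion and Khatri's inverse moment formula [20, Ch. 7] state, for $\kappa_1\le\nu$, that
$$\det(I+M)^\nu=\sum_{\kappa_1\le\nu}\frac{[-\nu]_\kappa}{|\kappa|!}C_\kappa(-M),\qquad \mathbb E\,C_\kappa(-\tilde Y^{-1})=\frac{C_\kappa(B)}{[-\nu-1]_\kappa}.$$
These evaluate $F(x)$. Integrating (5) term by term gives the following finite sum.

**Theorem 5.** *For real $W$, odd $m-n>0$ and arbitrary $\Sigma>0$,*
$$f_1(u)=\frac{\sqrt{\pi\det\Sigma}\ \Gamma(\frac{m+1}2)}{\Gamma(\frac n2)\Gamma(\nu+\frac32)\,(u^T\Sigma u)^{(m+1)/2}}\sum_\kappa\binom{\nu+|\kappa|}{\nu}\frac{[-\nu]_\kappa}{[-\nu-1]_\kappa}\frac{C_\kappa(B)}{(\operatorname{tr}A)^{\nu+|\kappa|+1}},$$
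*where $\kappa$ runs over partitions with at most $n-1$ parts, each at most $\nu$.*

### B. Singular Complex Case

Let $\beta=2$ and $m<n$, and suppose first that the $b_i$ are distinct. In the Harish-Chandra–Itzykson–Zuber formula, let $\alpha$ eigenvalues tend to zero. This shows that the nonzero eigenvalues of $Y$ in (4) have density proportional to
$$\prod_{k<l}(y_l-y_k)\,\det[\,b_i^j\ \ e^{-b_iy_l}\,],$$
with columns indexed by $0\le j<\alpha$ and $1\le l<m$. We write the Vandermonde product as $\det[(y_l-x)^k]$, $0\le k\le m-2$, and integrate column by column:
$$\mathbb E\prod_l(y_l-x)_+^2=\frac{\det[\,b_i^j\ \ (k+2)!\,e^{-xb_i}b_i^{-k-3}\,]}{\det[\,b_i^j\ \ k!\,b_i^{-k-1}\,]}=\frac{m!\,(m-1)!\,e^{-x\operatorname{tr}B}}{(\det B)^2}\,\mathcal R(x).$$
To find $\mathcal R$, multiply row $i$ of the numerator by $e^{xb_i}b_i^{m+1}$ and row $i$ of the denominator by $b_i^{m-1}$. Laplace expansion in the first $\alpha$ columns gives
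$$\mathcal R(x)=\sum_{|S|=\alpha}\frac{\prod_{i\in S}e^{xb_i}b_i^{m+1}}{\prod_{i\in S,\,j\notin S}(b_i-b_j)}=\det\Big[\sum_{k\ge0}h_{k+2+j-i}(B)\frac{x^k}{k!}\Big]_{i,j=1}^\alpha,$$
where $S\subseteq\{1,\dots,n-1\}$. The second equality is the Cauchy–Binet formula combined with $h_{t-n+2}(B)=\sum_ib_i^t/\prod_{j\ne i}(b_i-b_j)$, $t\ge0$. By continuity, the determinant form also holds for repeated $b_i$. Substitution in (4) proves the next theorem.

**Theorem 6.** *For complex $W$, $m<n$ and arbitrary $\Sigma>0$,*
$$f_1(u)=\frac{m!\,\det\Sigma}{(n-1)!\,(u^\dagger\Sigma u)^{m+1}}\int_0^\infty x^\alpha e^{-x\operatorname{tr}A}\,\mathcal R(x)\,dx.$$
*The integral equals the following sum, read as a limit if some $b_i$ coincide:*
$$\alpha!\sum_{|S|=\alpha}\frac{\prod_{i\in S}b_i^{m+1}}{\big(\operatorname{tr}A-\sum_{i\in S}b_i\big)^{\alpha+1}\prod_{i\in S,\,j\notin S}(b_i-b_j)}.$$

## V. Conclusions

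The least eigenvector of a complex Wishart matrix has a closed-form density for every covariance matrix and every sample size. For $m\ge n$ and over both fields, its distance from $\mathrm{ACG}(\Sigma^{-1})$ is governed by the single quantity $\delta$. We have not obtained a real closed form for even or negative $m-n$, and we do not claim that Theorem 4 is sharp for $\ell>1$ or $m<n$. All the proofs use Gaussian data.

## Appendix A: The Logarithmic Gradient of the Density

In all the appendices we rescale so that $\operatorname{tr}A=n$. Thus $A=I+D$ and $K:=\|A\|\ge1$. Gradients on the sphere refer to the inner product $\langle y,z\rangle=\operatorname{Re}y^\dagger z$.

Fix $\ell$ and write $x=\lambda_\ell$, $u=u_\ell$, $w=w_\ell$. Let $p$ be the density of $w$, and let $\gamma=\nabla\log p$. Put
$$s=w^\dagger Aw=\frac1{u^\dagger\Sigma u},\qquad \xi=u-s\Sigma u\in u^\perp,\qquad V=\xi^\dagger B\xi.$$
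Since $u=A^{1/2}w/\sqrt s$, direct calculation gives
$$B\xi=(A-r_\ell)u,\qquad A^{1/2}\xi=\frac{(A-s)w}{\sqrt s},\qquad V=r_\ell-s\le K,\qquad sV=\|Dw\|^2-(w^\dagger Dw)^2.\tag{7}$$
Let $W_\perp$ be the restriction of $W$ to $u^\perp$, and define
$$\bar x=\mathbb E[x\mid u],\qquad Q=\beta\,\mathbb E[x(W_\perp-x)^{-1}\mid u],\qquad T=\tfrac\beta2(m-n+1)I-\bar xB+Q.$$

**Lemma 1.** *The density $p$ is positive and $C^1$, the matrices $Q$ and $T$ are diagonal in every orthonormal eigenbasis of $B$, and*
$$\gamma=2A^{1/2}T\xi/\sqrt s.\tag{8}$$
*In particular, $\|\gamma\|^2\le4\|T\|^2V/s$.*

*Proof.* Given $(x,u)$, the law of $W_\perp$ is that of $Y$ weighted by the integrand in (4). It is invariant under conjugation by the isometries that commute with $B$. This proves the claim on $Q$ and $T$.

Write $Y=B^{-1/2}Y_0B^{-1/2}$ with $Y_0\sim\mathcal W_{n-1}(m-1,I)$. Let $\psi(M)=|\det M|^\beta$ if $M$ has exactly $n-q+\ell-1$ negative eigenvalues, and $\psi(M)=0$ otherwise. Put $H(M)=\mathbb E\,\psi(Y_0-M)$. By (3), (4) and Sylvester's law of inertia,
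$$f_\ell(x,u)\propto(u^\dagger\Sigma u)^{-\beta(m+1)/2}\,x^{\nu-\beta(n-q)}e^{-xu^\dagger Au}H(xB).$$
The function $\psi$ is locally Lipschitz, has a polynomially bounded gradient, and is smooth at invertible matrices. Since $Y_0-xB$ is almost surely invertible,
$$(\nabla\log H)(xB)=-\beta B^{-1/2}\,\mathbb E[(W_\perp-x)^{-1}\mid x,u]\,B^{-1/2}.\tag{9}$$

Move $u$ in a direction $\zeta\in u^\perp$ by the rotation $\exp t(\zeta u^\dagger-u\zeta^\dagger)$, and use this rotation to identify the orthogonal complements. Then $\dot B=-(B\xi\zeta^\dagger+\zeta\xi^\dagger B)$. The derivatives of $\log u^\dagger\Sigma u$ and $u^\dagger Au$ are $-2\langle\zeta,\xi\rangle$ and $2\langle\zeta,B\xi\rangle$.

The quantity $\|x(Y-x)^{-1}\|\prod_j|y_j-x|^\beta$ is bounded by a polynomial in $x$ and $\|Y_0\|$. So the derivative of $f_\ell(x,u)$ is dominated by $x^\nu e^{-a_nx}$ times a polynomial, and we may differentiate under the $x$-integral. Since $p(w)$ is $f_\ell(u)$ divided by the density of $\mathrm{ACG}(A)$,
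$$\nabla_u\log p=\beta(m-n+1)\xi-2\bar xB\xi+2Q\xi=2T\xi.$$
There is no component along the phase direction, because $p$ is phase invariant. The chain rule for $u=A^{1/2}w/\sqrt s$ gives (8). ∎

**Lemma 2.** *Let $\mathbb E'$ denote expectation given all the eigenvectors. For $k,\ell\le q$,*
$$\beta\,\mathbb E'\sum_{i\le k<j}\frac{\lambda_i}{\lambda_j-\lambda_i}+\mathbb E'\sum_{i\le k}r_i\lambda_i=\frac\beta2k(\alpha+k),\tag{10}$$
$$\mathbb E'\sum_jr_j\min(\lambda_j,\lambda_\ell)=\frac\beta2\ell(\alpha+\ell)+\mathbb E'\sum_{j>\ell}\Big(\frac{\nu\lambda_\ell}{\lambda_j}+\beta\sum_{i<\ell}\frac{\lambda_\ell-\lambda_i}{\lambda_j-\lambda_i}\Big)\le\ell(\alpha+\ell)^2.\tag{11}$$

*Proof.* Let $\pi$ be the conditional eigenvalue density from (2). Apply $\int\operatorname{div}(\pi X)=0$ to the vector fields $X_j=\lambda_j\mathbf 1\{j\le k\}$ and $X_j=\min(\lambda_j,\lambda_\ell)$. There is no boundary term: $\pi$ vanishes where two eigenvalues meet, it decays exponentially, and $\lambda_1^{\nu+1}\to0$ as $\lambda_1\to0$. This gives both equalities.

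For the inequality, use $(\lambda_\ell-\lambda_i)/(\lambda_j-\lambda_i)\le\lambda_\ell/\lambda_j$ and $\nu\le\alpha$. Then apply $\mathbb E'\sum_{j>\ell}\lambda_\ell/\lambda_j\le\ell(\alpha+\ell)/2$, which follows from (10). ∎

**Lemma 3.** *If $\|D\|\le1/2$ or $(\alpha+\ell)K\le n/2$, then $\bar xK\le3\ell(\alpha+\ell)$ and $\|T\|\le8\ell(\alpha+\ell)$ for every $u$.*

*Proof.* In the first case $r_\ell\ge K/3$, and (10) bounds $\bar xK$. In the second case $\sum_{j\ge\ell}r_j\ge n-(n-q+\ell-1)K\ge n/2$, and (11) gives $\bar x\le2\ell(\alpha+\ell)^2/n$. Next, with $\lambda_0=0$ and $\lambda_{q+1}=\infty$,
$$\|x(W_\perp-x)^{-1}\|\le1+\frac{\lambda_{\ell-1}}{\lambda_\ell-\lambda_{\ell-1}}+\frac{\lambda_\ell}{\lambda_{\ell+1}-\lambda_\ell}.$$
Using (10) with $k=\ell-1$ and $k=\ell$ gives $\|Q\|\le4\ell(\alpha+\ell)$. Finally, $\frac\beta2|m-n+1|\le\alpha+1$. ∎

## Appendix B: Proof of Theorem 4

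For Hermitian $M$, the function $w^\dagger Mw-\operatorname{tr}M/n$ is an eigenfunction of the spherical Laplacian with eigenvalue $-2N$. Integration by parts gives, for Lipschitz $\varphi$,
$$N\,\mathbb E\big[\varphi(w)(w^\dagger Mw-\operatorname{tr}M/n)\big]=\mathbb E\langle\nabla\varphi+\varphi\gamma,\,Mw\rangle.\tag{12}$$
Take $M=A$ and let $\varphi$ be a function of $s$. By (7) and (8),
$$N\,\mathbb E[\varphi(s)(s-1)]=2\,\mathbb E\big[s\varphi'(s)V+\varphi(s)\,\xi^\dagger BT\xi\big].\tag{13}$$

**Lemma 4.** *Suppose that $\|T\|\le\tau$ for all $u$, where $\tau\ge1$.*

*(a) If $\tau K\le n/32$, then $\mathbb E[s^{-1};\,s<\frac12]\le64K/n$.*

*(b) If $\varepsilon:=\tau\|D\|_F/n\le c$, then $\mathcal H(p)\le C\varepsilon^2$.*

*Proof.* (a) Take $\varphi(s)=(\frac3{4s}-1)_+$ in (13). We have $1-s\ge\frac14$ on its support, $|s\varphi'|\le\varphi+1$, and $|\xi^\dagger BT\xi|\le\tau K$. Hence
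$$\tfrac n4\,\mathbb E\varphi\le2K+4\tau K\,\mathbb E\varphi,$$
so $\mathbb E\varphi\le16K/n$. The claim follows because $s^{-1}\le4\varphi(s)$ for $s<\frac12$.

(b) Put $d_0=\|D\|_F^2/n$ and $d_1=\mathbb E\|Dw\|^2$. On $\{s\ge\frac12\}$, (7) gives $V/s\le4\|Dw\|^2$. The event $\{s<\frac12\}$ is empty unless $\|D\|>\frac12$. In that case $K\le3\|D\|_F$, so (a) applies and gives $\mathbb E[V/s;\,s<\frac12]\le64K^2/n\le Cd_0$. By Lemma 1,
$$\mathcal I(p)\le C\tau^2(d_0+d_1).$$
Now (12) with $\varphi=1$ and $M=D^2$ gives
$$d_1-d_0\le N^{-1}\|D\|\sqrt{\mathcal I(p)\,d_1}\le C\varepsilon(d_0+d_1).$$
For small $\varepsilon$ this forces $d_1\le2d_0$. Thus $\mathcal I(p)\le Cn\varepsilon^2$, and (F1) completes the proof. ∎

To prove Theorem 4, we may assume that $\ell(\alpha+\ell)\|D\|_F/n$ is below a small absolute constant, since otherwise the bound is trivial. Either $\|D\|\le\frac12$ or $K\le3\|D\|_F$, so Lemma 3 applies. Lemma 4(b) with $\tau=8\ell(\alpha+\ell)$ and Pinsker's inequality give the result. ∎

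## Appendix C: Proof of Theorem 2

Here $\ell=1$ and $m\ge n$. We may assume $D\ne0$, since otherwise $u_1$ is uniform. Put $\tau_0=(\alpha+1)\sqrt{n/m}$, so that $\tau_0\ge1$ and $\delta=\tau_0\|D\|_F/n$. In Steps 1–3 we assume $\delta\le\delta_0$, where $\delta_0$ is a sufficiently small absolute constant.

**Step 1: $c\tau_0I\le T\le C\tau_0I$ for every $u$.** Let
$$\eta=\nu+1-\bar x,\qquad y=1-\frac1{n-1}\,\mathbb E\Big[\sum_{j>1}\frac{\lambda_1}{\lambda_j}\,\Big|\,u\Big]\in(0,1).$$
Since $\sum_jr_j=n$, (11) gives $\bar x\le(\alpha+1)^2/n$ and
$$\eta=\tfrac{n-1}n(1+\nu y)>0.\tag{14}$$
Hence also $\bar x\le\alpha+1$. As $\max(n,\alpha+1)\ge m/2$, we get $\bar x\le2(\alpha+1)^2/m$, and so $\bar x\|D\|\le2\delta\tau_0$.

We have $Q\ge0$, and (10) gives $\operatorname{tr}Q=\nu+1-\bar xr_1\le\eta+2\delta\tau_0$. Since $T=\eta I-\bar x(B-I)+Q$,
$$(\eta-2\delta\tau_0)I\le T\le(2\eta+4\delta\tau_0)I.$$
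It remains to show that $c\tau_0\le\eta\le C\tau_0$.

For the lower bound there are three cases. Note that $\nu>0$ implies $\nu\ge(\alpha+1)/6$.

- If $\nu\le0$, then $\tau_0\le2$, and $\eta\ge\frac14$ by (14).
- If $\nu>0$ and $y\ge\frac12$, then $\eta\ge\nu/4\ge\tau_0/24$.
- If $\nu>0$ and $y<\frac12$, Jensen's inequality for $z/(1-z)$ gives $\operatorname{tr}Q\ge(n-1)(1-y)/y\ge n/(4y)$. Multiplying by $\eta\ge\nu y/2$ gives $\eta(\eta+2\delta\tau_0)\ge\nu n/8\ge\tau_0^2/48$, so $\eta\ge c\tau_0$.

For the upper bound, if $m\le2n$ then $\eta\le\alpha+1\le\sqrt2\tau_0$. Let $m>2n$, so that $\tau_0\ge\frac12\sqrt{mn}$. Let $\pi_K$ be the density of the ordered eigenvalues of $GG^\dagger/K$. It satisfies the hypothesis of (F2), because each factor $(\lambda_j-\lambda_i)_+^\beta$ is a log-concave function of a difference.

By (2), the eigenvalue density of $W$ given all the eigenvectors is $\pi_K$ weighted by the increasing function $\exp\sum_j(K-r_j)\lambda_j$. Therefore (F2) and (F4) give
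$$K\bar x\ge\mathbb E\lambda_1(GG^\dagger)\ge\tfrac{\beta m}2-C\sqrt{mn}.$$
Since $\nu+1\le\beta m/2$ and $K\bar x\le\bar x+2\delta\tau_0$, we obtain $\eta\le C\tau_0$.

**Step 2: the upper bound.** Step 1 and Lemma 4(b) give
$$\mathcal H(p)\le C_1\delta^2\tag{15}$$
with an absolute constant $C_1$. Thus $d_{TV}(w,\mu)\le C\delta$. For $\delta>\delta_0$ the upper bound is trivial.

**Step 3: the lower bound for small $\delta$.** Let $d_0=\|D\|_F^2/n$. The fourth moments of $\mu$ give
$$\mathbb E_\mu\|Dw\|^2=d_0,\qquad \mathbb E_\mu(w^\dagger Dw)^2=\frac{2d_0}{N+2},\qquad \mathbb E_\mu\|Dw\|^4\le3d_0^2.$$
By (7) and the Paley–Zygmund inequality, $\mu(sV\ge d_0/4)\ge1/48$. By Markov's inequality, $\mu(s>200)\le1/200$. By Step 2 we may assume $d_{TV}(w,\mu)\le1/200$. Hence $\Pr(V\ge d_0/800)\ge1/100$, and $\mathbb EV\ge cd_0$.

Define $Z=n\,w^\dagger Dw/\|D\|_F$. Equation (13) with $\varphi=1$ and Step 1 yield
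$$\mathbb EZ=\frac{2\,\mathbb E\,\xi^\dagger BT\xi}{\beta\|D\|_F}\ge c_1\delta$$
with an absolute constant $c_1>0$, whereas $\mathbb E_\mu Z=0$.

We now truncate $Z$. Under $\mu$, $Z$ is the conditional mean of $g_0^\dagger Dg_0/(\beta\|D\|_F)$ given the direction of $g_0$. Jensen's inequality and $\operatorname{tr}D=0$ give
$$\mathbb E_\mu e^{\pm Z/4}\le\det\Big(I\mp\frac D{2\beta\|D\|_F}\Big)^{-\beta/2}\le e^{1/8}.$$
Let $Z_L$ be $Z$ clipped to $[-L,L]$, and let $Z'=Z-Z_L$. Then $\mathbb E_\mu[Z'^2e^{|Z'|/8}]\le\omega(L)$, where $\omega$ is a universal function tending to $0$ as $L\to\infty$. For $0<t\le\frac18$, the last inequality in (F1) with $\varphi=tZ'$, together with (15), gives
$$\mathbb EZ'-\mathbb E_\mu Z'\le\frac{C_1\delta^2}t+\frac{t\,\omega(L)}2.$$
Take $t=4C_1\delta/c_1$, which is at most $\frac18$ when $\delta_0$ is small. Then take an absolute $L$ so large that the right side is at most $c_1\delta/2$. This proves
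$$\mathbb EZ_L-\mathbb E_\mu Z_L\ge c_1\delta/2.\tag{16}$$
Hence $d_{TV}(w,\mu)\ge c_1\delta/(4L)$.

**Step 4: the lower bound for $\delta>\delta_0$.** For $0<t\le1$, construct the model with inverse covariance $I+tD$ from the same $G$, and let $w^{(t)}$ be its vector $w_1$. By the Rayleigh principle, $w^{(t)}$ maximizes $(1+t\,w^\dagger Dw)/(w^\dagger GG^\dagger w)$ on the sphere.

Put $z_t=w^{(t)\dagger}Dw^{(t)}$. Multiplying the optimality inequalities at $t$ and at $1$ gives
$$(1+z_1)(1+tz_t)\ge(1+z_t)(1+tz_1).$$
For $t<1$ this says $z_1\ge z_t$. Take $t=\delta_0/\delta$. Replacing $D$ by $tD$ does not change the function $Z$, so (16) for that model gives
$$\mathbb EZ_L(w^{(1)})-\mathbb E_\mu Z_L\ge\mathbb EZ_L(w^{(t)})-\mathbb E_\mu Z_L\ge c_1\delta_0/2.$$
Thus $d_{TV}(w,\mu)\ge c_1\delta_0/(4L)$. ∎

## Appendix D: Proofs of Theorem 3 and Corollary 3

Let $\ell=1$ and $m>n$, so that $\nu\ge0$. We may assume that $\rho=(\alpha+1)K/n$ is below a small absolute constant. Lemmas 3 and 4(a) then apply with $\tau=8(\alpha+1)$. Write $z(i)$ for the coordinates of a vector $z$ in an eigenbasis of $A$, ordered as $a_1\ge\dots\ge a_n$. Let $\phi_j$ be orthonormal eigenvectors of $B$ for $b_j$, and let $Q\phi_j=Q_j\phi_j$.

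**Step 1: $0\le Q_j\le(\alpha+1)/j$.** Here $H(M)$ is proportional to
$$\int_{Y_0>M}\det(Y_0-M)^\beta(\det Y_0)^\nu e^{-\operatorname{tr}Y_0}\,dY_0,$$
which is log-concave in $M>0$ by (F3). On diagonal matrices, $\log H$ is therefore symmetric and concave. So the numbers $-\partial_j\log H(xB)$ are ordered like the $b_j$, and they are nonnegative by (9). Equation (9) also gives $Q_j=\mathbb E[-xb_j\,\partial_j\log H(xB)\mid u]$. Hence $Q_1\ge Q_2\ge\dots\ge0$. The claim follows from $\operatorname{tr}Q\le\alpha+1$, a consequence of (10).

**Step 2: a deterministic inequality.** For $l<n$, let $\epsilon_l=\sum_{i\le l}|u(i)|^2$. We claim that
$$\sum_{j\le l}b_j|\xi^\dagger\phi_j|^2\le4K\epsilon_l.\tag{17}$$
The left side is at most $V\le K$, so we may assume $\epsilon_l\le\frac12$. By (7), $(A-b_j)\phi_j=b_j(\xi^\dagger\phi_j)u$. For $j\le l<i$, interlacing gives $0\le b_j-a_i<b_j$. If $\xi^\dagger\phi_j\ne0$, then $u(i)=0$ whenever $a_i=b_j$. Using $u^\dagger\phi_j=0$, we find
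$$\Big|\sum_{i\le l}\overline{u(i)}\phi_j(i)\Big|=|\xi^\dagger\phi_j|\sum_{i>l,\ u(i)\ne0}\frac{b_j|u(i)|^2}{b_j-a_i}\ge\tfrac12|\xi^\dagger\phi_j|.$$
Bessel's inequality now gives $\sum_{j\le l}|\xi^\dagger\phi_j|^2\le4\epsilon_l$, which proves (17).

Combine Step 1, (17), summation by parts, and $|u(j)|^2\le K|w(j)|^2/s$. This gives
$$\|A^{1/2}Q\xi\|^2=\sum_jQ_j^2b_j|\xi^\dagger\phi_j|^2\le\frac{4K^2(\alpha+1)^2}s\sum_j\frac{|w(j)|^2}{j^2}.\tag{18}$$

**Step 3: the coordinates of $\gamma$.** By (7) and (8),
$$\gamma=\frac{2(\nu+1)}s(A-s)w-\frac{2\bar x}s(A-r_1)Aw+\frac2{\sqrt s}A^{1/2}Q\xi.$$
On $\{s\ge\frac12\}$, Lemma 3 and (18) give
$$|\gamma(i)|^2\le C\rho^2n^2\Big(|w(i)|^2+\sum_jj^{-2}|w(j)|^2\Big).$$
Lemmas 1 and 4(a) give $\mathbb E[\|\gamma\|^2;\,s<\frac12]\le C\rho^2n$. Put $M_*=\max_i\mathbb E|w(i)|^2\ge1/n$. Then $\mathbb E|\gamma(i)|^2\le C\rho^2n^2M_*$ for all $i$.

Apply (12) with $\varphi=1$ and with $M$ the projector onto the $i$th coordinate. The Cauchy–Schwarz inequality gives $M_*\le1/n+C\rho M_*$. So $M_*\le2/n$, and $\mathbb E|\gamma(i)|^2\le C\rho^2n$. The density $p$ is invariant under sign changes of the coordinates, so $\mathbb E\gamma\gamma^\dagger$ is diagonal. Therefore
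$$\mathbb E\|\Pi\gamma\|^2\le Ck\rho^2n.$$

**Step 4: conclusion.** Relative to the law of $g_0$, the vector $Rw$ has density $p(g/\|g\|)$, whose logarithmic gradient is $\gamma/R$. The logarithmic gradient of the relative density of $R\Pi w$ is the conditional mean of $\Pi\gamma/R$. Since $\rho\ge1/n$ is small, we have $N\ge4$, and $\mathbb ER^{-2}=1/(N-2)$. By Jensen's inequality, the density of $R\Pi w$ satisfies
$$\mathcal I\le\frac{\mathbb E\|\Pi\gamma\|^2}{N-2}\le Ck\rho^2.$$
The Gaussian case of (F1) proves Theorem 3. ∎

*Proof of Corollary 3.* Let $\hat v=A^{1/2}v/\|A^{1/2}v\|$. Then
$$\frac n{v^\dagger Av}|v^\dagger u_1|^2=\frac n{R^2s}\,|R\,\hat v^\dagger w_1|^2.$$
The last factor converges to $\chi_\beta^2$. For $m>n$ this is Theorem 3 with $k=1$. For $m=n$ it follows from Theorem 2, since $\|D\|_F^2\le Kn$ gives $\delta\le\sqrt\rho$.

The condition $\rho\to0$ forces $n\to\infty$, so $R^2/n\to\beta$ in probability. Finally, (13) with $\varphi(s)=s-1$ and Lemma 3 give $\mathbb E(s-1)^2\le C\rho(1+\mathbb E|s-1|)$. Hence $s\to1$ in probability, and Slutsky's lemma completes the proof. ∎
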